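\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{exmp}{Example}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bY}{\bm{Y}}
\newcommand{\bZ}{\bm{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sg}{\mathsf{s}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[The Osgood threshold for finite state MFG]{Convergence and Non-convergence for Finite State Mean Field Games: the Osgood Threshold}
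\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{60J27, 60K35, 91A16, 49N80}
\keywords{Mean field games, finite state space, Nash equilibrium, Master Equation, Propagation of chaos, Osgood condition}

\begin{abstract}
We determine how regular the solution of the Master Equation must be for the feedback Nash equilibria of finite state $N$-player games to converge. No differentiability and no monotonicity are needed. The value functions converge uniformly, and chaos propagates, if the solution has an Osgood modulus of continuity in the measure and the running cost has a corresponding modulus. In the Lipschitz case the rate is $N^{-1/2}$, which is optimal. Conversely, for every admissible modulus that violates the Osgood condition, we construct a six state game with time dependent costs and that regularity, whose Mean Field Game system has exactly one solution for every initial time and distribution, and whose Nash equilibria do not converge to it. Under Lasry--Lions monotonicity we obtain a rate for merely continuous costs.
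\end{abstract}

\maketitle

\section{Introduction}

Mean Field Games, due to Lasry and Lions \cite{LL} and to Huang, Malham\'e and Caines \cite{HMC}, are meant to describe symmetric games with many players. The convergence problem asks whether the $N$-player Nash equilibria do approach the limit model. We study it for feedback strategies, when each player controls the jump rates of a Markov chain on $\Sigma=\{1,\dots,d\}$.

In the notation of Section \ref{model}, the value functions of the $N$ players solve
\begin{equation}\tag{HJB}\label{HJB}
\begin{cases}
-\partial_t v^{N,i}-\sum_{j\ne i}\alpha^*(t,x_j,\Delta^jv^{N,j})\cdot\Delta^jv^{N,i}+H(t,x_i,\Delta^iv^{N,i})=F(t,x_i,m^{N,i}_{\bx}),\\
v^{N,i}(T,\bx)=G(x_i,m^{N,i}_{\bx}).
\end{cases}
\end{equation}
Their expected limit is a solution $U(t,m)\in\R^d$ of the Master Equation
\begin{equation}\tag{M}\label{M}
-\partial_tU-D_mU\,b(t,m,U)+\sH(t,U)=F(t,m),\qquad U(T,m)=G(m).
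\end{equation}
Gomes, Mohr and Souza \cite{GMS} proved convergence for short horizons. Cecchin and Pelino \cite{CP} and, independently, Bayraktar and Cohen \cite{BC} treated any horizon by the method of Cardaliaguet, Delarue, Lasry and Lions \cite{CDLL}. The main theorem of \cite{CP} assumes that $U$ is $C^1$ with a Lipschitz derivative in $m$. It gives the rate $1/N$ for the value functions, and it is accompanied by the rate $N^{-1/9}$ for the trajectories.

Later work, mostly on diffusions, went in several directions. With more smoothness, Arnese and Lacker \cite{AL} obtained the sharp rate of propagation of chaos. Mou and Zhang \cite{MZ} proved convergence for monotone costs that are only Lipschitz in the measure, by iterating a short time estimate. Other quantitative results avoid the Master Equation, under Lipschitz or stronger regularity together with dissipativity or monotonicity conditions \cite{PT,CR,JM}. Without such conditions, Lacker \cite{La2} showed that limit points are \emph{weak} equilibria, in which the flow of measures may be random. This gives convergence, without a rate, for continuous monotone costs. Weak equilibria need not be mixtures of ordinary ones \cite{La1}, and they are limits of \emph{approximate} Nash equilibria \cite{Dj}. Which of them are selected by \emph{exact} equilibria is known only for particular classes of models \cite{CDFP,CD,DJS}. Non-convergent sequences were found in \cite{DGG}, for games with several $N$-player equilibria.

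The natural form of the theorem of \cite{CP} would have no regularity hypothesis: if the limit game has exactly one equilibrium for every initial time and distribution, so that $U$ is well defined and continuous, then the Nash equilibria converge. We show that this statement is false, and we find the exact condition that has to be added. Let $\omega(r)=r\Lambda(r)$ be an admissible modulus in the sense of Section \ref{ass}; this includes $r$, the moduli of order $r\log^a(1/r)$, and the H\"older moduli of exponent at least $3/4$. Consider the games in which $U$ has modulus $O(\omega)$ and $F$ has modulus $O(\Lambda\omega)$. Theorems \ref{main} and \ref{counter} state that \emph{convergence holds for all these games if and only if}
\begin{equation}\label{osgood}
\int_0^1\frac{dr}{\omega(r)}=\infty .
\end{equation}
Thus log-Lipschitz regularity suffices, while $r\log^{1+\varepsilon}(1/r)$ does not, and neither does any H\"older exponent below $1$. In the Lipschitz case we get the optimal rate $N^{-1/2}$ for each player's value function, and the same rate for the trajectories. Theorem \ref{mono} shows that under monotonicity any modulus of continuity of the costs yields a rate. To our knowledge these are the first rates for feedback equilibria with a non-Lipschitz dependence on the measure and no smallness of the horizon. We also know of no earlier example in which the $N$-player and the limit equilibria are both unique, from every initial condition, and convergence fails.

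All three theorems rest on one estimate, Proposition \ref{key}, which needs no information on $U$. It compares each player with an observer who pays the same costs but has no influence on the others. It is a quantitative version of Lacker's principle that few players can be influential at once \cite{La2}. Its proof uses an energy computation of the kind found in \cite{CDLL,CP}.

\subsection*{Structure of the paper}
Section \ref{model} describes the model. Section \ref{conv} states and proves the convergence results. Section \ref{fail} contains the counterexample. Section \ref{concl} summarizes the results and the questions left open.

\section{Model and assumptions}\label{model}

\subsection{Notation}
Let $P(\Sigma)\subset\R^d$ be the simplex and $|\cdot|$ the Euclidean norm. Functions on $\Sigma$ are identified with vectors, so that $F(t,m)=(F(t,x,m))_{x\in\Sigma}$, and likewise for $G$ and $U$. For $u\in\R^d$ put $\Delta u(x)=(u_y-u_x)_{y\neq x}$. For $N\ge2$ and $\bx\in\Sigma^N$, let $\bx^{j,y}$ be $\bx$ with $x_j$ replaced by $y$, and set
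\[
\Delta^jg(\bx)=\big(g(\bx^{j,y})-g(\bx)\big)_{y\ne x_j},\qquad
m^N_{\bx}=\frac1N\sum_j\delta_{x_j},\qquad m^{N,i}_{\bx}=\frac1{N-1}\sum_{j\ne i}\delta_{x_j}.
\]
Note that $|m^N_{\bx}-m^{N,i}_{\bx}|\le2/N$ and $|m^N_{\bx}-m^N_{\bx^{j,y}}|\le 2/N$.

A player in state $x$ chooses jump rates $\alpha\in[\kappa,M]^{\Sigma\setminus\{x\}}$, where $0<\kappa<M$. The player pays $L(t,x,\alpha)+F(t,x,m)$ per unit time and $G(x,m)$ at time $T$, where $m$ is the empirical measure of the others. This is the model of \cite{CP}, except that $L$ and $F$ may depend on time. The Hamiltonian is
\[
H(t,x,p)=\max_\alpha\{-\alpha\cdot p-L(t,x,\alpha)\},
\]
and $\alpha^*(t,x,p)$ is the maximizer. We write
\[
\sH(t,u)=\big(H(t,x,\Delta u(x))\big)_{x\in\Sigma},\qquad
b(t,m,u)=\sum_xm_x\sum_{y\neq x}\alpha^*_y(t,x,\Delta u(x))(\delta_y-\delta_x).
\]
Differential equations in time are understood in integral form. The letter $C$ denotes constants that may change from line to line and never depend on $N$.

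\subsection{Assumptions}\label{ass}
The following is assumed throughout.
\begin{itemize}
\item[\textbf{(H1)}] $L$, $F$, $G$ are bounded and measurable, $L$ is continuous in $\alpha$, and $F,G$ are continuous in $m$, uniformly in $t$. The maximizer $\alpha^*$ is unique and is Lipschitz in $p$ on bounded sets, uniformly in $t$.
\end{itemize}
Then $H$ is convex and globally Lipschitz in $p$, with $D_pH=-\alpha^*$. The condition on $\alpha^*$ holds if $L$ is uniformly convex in $\alpha$.

We call $\omega(r)=r\Lambda(r)$ an \emph{admissible modulus} if $\Lambda:(0,\infty)\to[1,\infty)$ is nonincreasing and $r^{1/4}\Lambda(r)$ is nondecreasing. Examples are $\Lambda=1$, $\Lambda=(1+4a+\log_+(1/r))^a$ with $a>0$, and $\Lambda=\max(1,r^{-\gamma})$ with $0<\gamma\le1/4$. The functions $\omega$ and $\Lambda\omega$ are nondecreasing. Distinguishing $s\le r$ from $s\ge r$, we get
\begin{equation}\label{lin}
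\omega(s)\le\Lambda(r)(s+r),\qquad \Lambda(s)\omega(s)\le\Lambda(r)^2(s+r)\qquad(r,s>0).
\end{equation}

\subsection{N-Player Game}
Let
\[
B(t)=\sup|G|+\int_t^T\Big(\sup_m|F(s,m)|+|\sH(s,0)|\Big)ds .
\]
The maximum principle and Gronwall's lemma give $|v^{N,i}(t,\bx)|\le CB(t)$ for solutions of \eqref{HJB}, with $C$ depending only on $d$, $M$ and an upper bound for $T$. Hence \eqref{HJB} has a unique solution. By the verification theorem \cite[Proposition 1]{CP}, whose proof is unaffected by time dependence, the rates
\[
\alpha^j(t,\bx)=\alpha^*(t,x_j,\Delta^jv^{N,j}(t,\bx))
\]
form the feedback Nash equilibrium. The optimal trajectories $\bY=(Y_1,\dots,Y_N)$ form the Markov chain with generator $\cL_tg=\sum_j\alpha^j\cdot\Delta^jg$. We put $\mu_t=m^N_{\bY_t}$, and write $\E_t,\PP_t$ for conditioning on the past up to time $t$.

\subsection{Mean Field Game and Master Equation}
The Mean Field Game system started at $(t_0,m_0)$ is
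\begin{equation}\tag{MFG}\label{MFG}
-\dot{\bar u}+\sH(t,\bar u)=F(t,\bar m),\qquad \dot{\bar m}=b(t,\bar m,\bar u),\qquad \bar u_T=G(\bar m_T),\quad \bar m_{t_0}=m_0 .
\end{equation}
It has a solution by Schauder's theorem, as in \cite{GMS}, and every solution satisfies $|\bar u_t|\le CB(t)$. We understand \eqref{M} through these characteristics.

\begin{defn}
A map $U:[0,T]\times P(\Sigma)\to\R^d$ is a \emph{master field} if, for every $(t_0,m_0)$, some solution of \eqref{MFG} satisfies $\bar u_t=U(t,\bar m_t)$ for all $t\in[t_0,T]$.
\end{defn}

Classical solutions of \eqref{M} are master fields. If \eqref{MFG} is uniquely solvable for every $(t_0,m_0)$, then $U(t_0,m_0):=\bar u_{t_0}$ is the only master field. Given an admissible modulus $\omega$, we consider the following condition.
\begin{itemize}
\item[\textbf{(Reg$_\omega$)}] There are a master field $U$ and a constant $C_0$ such that, for all $t$ and all $m\neq m'$, with $r=|m-m'|$,
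\[
|U(t,m)-U(t,m')|\le C_0\,\omega(r),\qquad |F(t,m)-F(t,m')|\le C_0\,\Lambda(r)\omega(r).
\]
\end{itemize}
The hypotheses of \cite[Theorem 1]{CP} imply this with $\omega(r)=r$. Indeed, there $F$ does not depend on $t$, and integrating \eqref{M} over $[0,T]$ shows that it is Lipschitz.

\section{The convergence argument}\label{conv}

In the statements on trajectories, $\bY_0=\bZ$ has i.i.d.\ entries of law $m_0$, and $(\bar u,\bar m)$ is the solution of \eqref{MFG} from $(0,m_0)$ given by the master field. We let $\tilde X_i$ be the independent chains that start at $Z_i$ and have rates $\alpha^*(t,x,\Delta\bar u_t(x))$. As in \cite{CP}, $\tilde X_i$ and $Y_i$ are driven by the same Poisson measure.

\begin{thm}\label{main}
Assume \textbf{(H1)} and \textbf{(Reg$_\omega$)}. There are constants $C,K$, independent of $N$ and $m_0$, such that, with $\varrho_N$ defined by $\int_{N^{-1/2}}^{\varrho_N}dr/\omega(r)=K$,
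\begin{align}
\sup_{t,\bx,i}\,|v^{N,i}(t,\bx)-U(t,x_i,m^N_{\bx})|&\le C\omega(\varrho_N),\label{val}\\
\E\sup_{t\le T}|\mu_t-\bar m_t|&\le\varrho_N,\label{lln}\\
\PP\big(Y_i(t)\ne\tilde X_i(t)\text{ for some }t\le T\big)&\le C\omega(\varrho_N).\label{chaos}
\end{align}
Under \eqref{osgood} these bounds tend to $0$. They are $O(N^{-1/2})$ if $\omega(r)=r$, and $O(N^{-c})$ for some $c>0$ if $\omega$ is the log-Lipschitz modulus.
\end{thm}

\begin{exmp}
The rate $N^{-1/2}$ in \eqref{val} is optimal, so the rate $1/N$ of \cite{CP} requires more than Lipschitz regularity. Take $d=2$, $\kappa<1<M$, $L=(\alpha-1)^2$, $F=0$ and $G(x,m)=|m_1-\frac12|$. All equilibrium rates equal $1$, and $U(t,x,m)=e^{-2(T-t)}|m_1-\frac12|$ is Lipschitz. If $m^N_{\bx}=(\frac12,\frac12)$, then $U(0,x_i,m^N_{\bx})=0$. On the other hand, by the central limit theorem, $v^{N,i}(0,\bx)=\E|m^{N,i}_{\bY_T}(1)-\frac12|\ge cN^{-1/2}$.
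\end{exmp}

Under monotonicity no hypothesis on $U$ is needed. Recall that $G$ is monotone if $(G(m)-G(m'))\cdot(m-m')\ge0$ for all $m,m'$.

\begin{thm}\label{mono}
Assume \textbf{(H1)} and that $F(t,\cdot)$ and $G$ are monotone. Let $\varpi(r)\ge r$ be a concave modulus of continuity for $F(t,\cdot)$ and $G$. Put $\varepsilon_N=N^{-1/2}+\varpi(1/N)$, and let $r_N>0$ solve $r_N^2=\varepsilon_N\varpi(r_N)$. Then \eqref{MFG} is uniquely solvable, $r_N\to0$, and
\[
\sup_{t,\bx,i}\,|v^{N,i}(t,\bx)-U(t,x_i,m^N_{\bx})|\le C\varpi(r_N),\qquad \E\sup_{t\le T}|\mu_t-\bar m_t|\le Cr_N .
\]
For $\beta$-H\"older costs with $\frac12\le\beta\le1$, the first bound is $O(N^{-\beta/(4-2\beta)})$.
\end{thm}

\subsection{Approximating the optimal trajectories}
Define $w:[0,T]\times\Sigma^N\to\R^d$ by the system of ODEs
\begin{equation}\label{w}
(\partial_t+\cL_t)w=\sH(t,w)-F(t,m^N_{\bx}),\qquad w(T,\bx)=G(m^N_{\bx}),
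\end{equation}
where $\cL_t$ acts on each component. Thus $w_y$ is the value of an observer in state $y$ whom the $N$ players ignore. The solution exists, is unique and satisfies $|w(t,\bx)|\le CB(t)$. By Dynkin's formula, $u_t:=w(t,\bY_t)$ satisfies
\begin{equation}\label{back}
u_t=\E_t\Big[u_{t'}+\int_t^{t'}\big(F(s,\mu_s)-\sH(s,u_s)\big)ds\Big]\quad(t\le t'),\qquad u_T=G(\mu_T).
\end{equation}
We measure the influence of player $i$, and the distance between that player and the observer, by
\[
J^i(t,\bx)=\max_y|w(t,\bx^{i,y})-w(t,\bx)|,\qquad D^i(t,\bx)=|\Delta^iv^{N,i}(t,\bx)-\Delta w(t,\bx)(x_i)| .
\]
Finally, let $\gamma_N$ be the supremum of $|F(t,m)-F(t,m')|+|G(m)-G(m')|$ over $t$ and $|m-m'|\le2/N$.

\begin{prop}\label{key}
Assume \textbf{(H1)} and start $\bY$ from any $\bx$ at any time $t_0$. Then, with the integrands evaluated at $(s,\bY_s)$,
\begin{align}
|v^{N,i}(t_0,\bx)-w_{x_i}(t_0,\bx)|^2+\E\int_{t_0}^T(D^i)^2ds&\le C\gamma_N^2+C\,\E\int_{t_0}^T(J^i)^2ds,\label{k1}\\
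\sum_{i=1}^N\E\int_{t_0}^T(J^i)^2ds&\le CB(t_0)^2.\label{k2}
\end{align}
Moreover
\begin{equation}\label{forw}
\mu_t=\mu_{t_0}+\int_{t_0}^t\big(b(s,\mu_s,u_s)+\xi_s\big)ds+\cM_t,
\end{equation}
where $\cM$ is the compensated sum of the jumps of $\mu$, and
\begin{equation}\label{k3}
\E\int_{t_0}^T|\xi_s|^2ds\le C\Big(\gamma_N^2+\frac{B(t_0)^2}N\Big),\qquad \E\sup_{t_0\le s\le t}|\cM_s|^2\le\frac{C(t-t_0)}N .
\end{equation}
The constant depends only on $d,\kappa,M$, an upper bound for $T$, and the Lipschitz constant of $\alpha^*$ on a ball containing the differences of $v^{N,i}$ and $w$.
\end{prop}

\begin{proof}
For scalar $g$ we have
\begin{equation}\label{square}
(\partial_t+\cL_t)g^2=2g\,(\partial_t+\cL_t)g+\sum_j\sum_{y\ne x_j}\alpha^j_y\,[\Delta^jg]_y^2 .
\end{equation}
Applying this to the components of $w$ gives
\[
(\partial_t+\cL_t)|w|^2\ge\kappa\sum_j(J^j)^2-2|w|\,|\sH(t,w)-F|.
\]
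Since $|\sH(t,w)|\le|\sH(t,0)|+C|w|$ and $|w|\le CB(t_0)$ on $[t_0,T]$, Dynkin's formula yields \eqref{k2}.

Next put $\phi(t,\bx)=v^{N,i}(t,\bx)-w_{x_i}(t,\bx)$. When player $i$ jumps, both the argument and the index of $w$ change. Therefore
\[
\cL_t[w_{x_i}]=(\cL_tw)_{x_i}+\sum_{y\ne x_i}\alpha^i_y\big(w_y(t,\bx^{i,y})-w_{x_i}(t,\bx^{i,y})\big)
=(\cL_tw)_{x_i}+\alpha^i\cdot\Delta w(x_i)+O(J^i).
\]
By \eqref{HJB},
\[
(\partial_t+\cL_t)v^{N,i}=\alpha^i\cdot\Delta^iv^{N,i}+H(t,x_i,\Delta^iv^{N,i})-F(t,x_i,m^{N,i}_{\bx}).
\]
Subtracting, and using \eqref{w} and the Lipschitz continuity of $H$, we find
\[
|(\partial_t+\cL_t)\phi|\le C(D^i+J^i+\gamma_N),\qquad|\phi(T,\cdot)|\le\gamma_N .
\]
Also $[\Delta^i\phi]_y=[\Delta^iv^{N,i}]_y-[\Delta w(x_i)]_y-(w_y(t,\bx^{i,y})-w_y(t,\bx))$, so that $D^i\le|\Delta^i\phi|+CJ^i$. Keep only $j=i$ in the last sum of \eqref{square} and use Young's inequality:
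\[
(\partial_t+\cL_t)\phi^2\ge\tfrac\kappa4(D^i)^2-C\phi^2-C(J^i)^2-C\gamma_N^2 .
\]
Dynkin's formula for $e^{Ct}\phi^2$ gives \eqref{k1}.

The drift of $\mu$ is $\frac1N\sum_i\sum_y\alpha^i_y(\delta_y-\delta_{Y_i})$. It differs from $b(t,\mu_t,u_t)$ by a term $\xi_t$ with $|\xi_t|\le\frac CN\sum_iD^i$. Averaging \eqref{k1} over $i$ and using \eqref{k2} gives the first bound in \eqref{k3}. The second is Doob's inequality, because the jumps have size $O(1/N)$ and total rate $O(N)$.
\end{proof}

\subsection{Proofs of the main results}
For Theorem \ref{main} we iterate a short time estimate, as in \cite{MZ}, but we let the time step depend on the current error. Put
\[
\cE(t)=\sup_{s\in[t,T]}\max_{\bx}|w(s,\bx)-U(s,m^N_{\bx})|,\qquad\text{so that }\cE(T)=0 .
\]
Under \textbf{(Reg$_\omega$)} we have $\gamma_N\le CN^{-1/2}$, because $G=U(T,\cdot)$ and $\Lambda(r)\le\Lambda(1)r^{-1/4}$ for $r\le1$.

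\begin{lem}\label{step}
Assume \textbf{(H1)} and \textbf{(Reg$_\omega$)}. There are $c\in(0,1]$ and $Q>1$, independent of $N$, with the following property. If $r\ge N^{-1/2}$ and $\cE(t_1)\le\omega(r)$, then $\cE\big((t_1-c/\Lambda(r))_+\big)\le\omega(Qr)$.
\end{lem}

\begin{proof}
Write $\Lambda=\Lambda(r)$. Fix $\bx$ and $t_0\le t_1$ with $h:=t_1-t_0\le c/\Lambda$. Start $\bY$ at $(t_0,\bx)$, and let $(\bar u,\bar m)$ be the solution from $(t_0,m^N_{\bx})$ given by $U$. Set
\[
f=\sup_{t_0\le t\le t_1}\E|\mu_t-\bar m_t|,\qquad g=\sup_{t_0\le t\le t_1}\E|u_t-\bar u_t| .
\]
By \eqref{forw} and \eqref{k3}, $f\le Cr+Ch(f+g)$. By \eqref{lin},
\[
|u_{t_1}-\bar u_{t_1}|\le\cE(t_1)+C_0\Lambda(|\mu_{t_1}-\bar m_{t_1}|+r).
\]
Hence \eqref{back} and \eqref{lin} give
\[
g\le\omega(r)+C\Lambda(f+r)+Ch\Lambda^2(f+r)+Chg .
\]
Now $h\le h\Lambda\le c$. For $c$ small we obtain first $f\le Cr+Chg$, and then $g\le C\omega(r)+Ccg$. So $g\le C'\omega(r)$, with $C'>1$. Since $|w(t_0,\bx)-U(t_0,m^N_{\bx})|\le g$ and $\omega(Qr)\ge Q^{3/4}\omega(r)$, we can take $Q=(C')^{4/3}$.
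\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $r_j=Q^jN^{-1/2}$, and let $n$ be the least integer with $\sum_{j<n}c/\Lambda(r_j)\ge T$. Lemma \ref{step} gives $\cE(0)\le\omega(r_n)$. Moreover
\[
\int_{r_0}^{r_n}\frac{dr}{\omega(r)}\le\sum_{j<n}\frac{\log Q}{\Lambda(r_{j+1})}\le Q^{1/4}\log Q\,\frac{T+1}c=:K_1 .
\]
Thus $r_n\le\varrho_N$ if $K\ge K_1$. Everywhere we have $J^i\le2\cE(0)+C\omega(2/N)\le C\omega(r_n)$. Therefore \eqref{k1} implies \eqref{val}.

Put $\psi(t)=r_n+\E\sup_{s\le t}|\mu_s-\bar m_s|$. We have $\E|\mu_0-m_0|\le N^{-1/2}$, and \eqref{lin} with $r=\psi(t)$ gives
\[
\E|u_t-\bar u_t|\le\cE(0)+C_0\,\E\,\omega(|\mu_t-\bar m_t|)\le C\omega(\psi(t)).
\]
Hence \eqref{forw} yields $\psi(t)\le Cr_n+C\int_0^t\omega(\psi(s))ds$. By comparison with the corresponding ODE, $\int_{Cr_n}^{\psi(T)}dr/\omega\le CT$. Since $\int_{r_n}^{Cr_n}dr/\omega\le\log C$, we obtain \eqref{lln} with $K=K_1+\log C+CT$.

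As long as $Y_i$ and $\tilde X_i$ agree, they separate at a rate at most $C|\Delta^iv^{N,i}(t,\bY_t)-\Delta\bar u_t(Y_i(t))|$. By \eqref{val} this is at most $C\omega(\varrho_N)+C\omega(|\mu_t-\bar m_t|)$. Integrating, and using \eqref{lln} and \eqref{lin}, proves \eqref{chaos}. The last assertions follow from the definition of $\varrho_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mono}]
Start $\bY$ at a time $t_0$ from a possibly random configuration with $\|\mu_{t_0}-m_0\|_{L^2}\le2N^{-1/2}$. Let $(\bar u,\bar m)$ solve \eqref{MFG} from $(t_0,m_0)$. Let $\nu$ be the $P(\Sigma)$-valued solution of the linear random equation
\[
\dot\nu=b(t,\nu,u_t),\qquad\nu_{t_0}=m_0 .
\]
Put $\Gamma=\sup_t|\mu_t-\nu_t|$, $D=\sup_t|\mu_t-\bar m_t|$ and $r=\|D\|_{L^2}$. Proposition \ref{key} and Gronwall's lemma give $\|\Gamma\|_{L^2}\le C\varepsilon_N$.

We now perform the Lasry--Lions computation \cite{LL} with $\nu$ in place of $\mu$. Write $p=\Delta u_t(x)$, $\bar p=\Delta\bar u_t(x)$, and let $\alpha,\bar\alpha$ be the corresponding maximizers. Since $H$ is convex with a bounded, locally Lipschitz gradient, the standard cocoercivity inequality holds for bounded $p,\bar p$:
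\[
H(\bar p)-H(p)+\alpha\cdot(\bar p-p)\ge c|\alpha-\bar\alpha|^2 .
\]
Differentiate $\E[(u_t-\bar u_t)\cdot(\nu_t-\bar m_t)]$. There is no bracket term, since $\nu$ is absolutely continuous. We get
\begin{align*}
c\,\E\int_{t_0}^T\sum_x\nu_x|\alpha-\bar\alpha|^2dt\le&-\E\big[(G(\mu_T)-G(\bar m_T))\cdot(\nu_T-\bar m_T)\big]\\
&-\E\int_{t_0}^T(F(t,\mu_t)-F(t,\bar m_t))\cdot(\nu_t-\bar m_t)\,dt .
\end{align*}
Write $\nu-\bar m=(\mu-\bar m)+(\nu-\mu)$. By monotonicity the right side is at most $C\,\E[\varpi(D)\Gamma]$. Concavity gives $\|\varpi(D)\|_{L^2}\le2\varpi(r)$, and Gronwall's lemma gives
\[
\sup_t|\nu_t-\bar m_t|^2\le C\int_{t_0}^T\sum_x\nu_x|\alpha-\bar\alpha|^2dt .
\]
Altogether $r^2\le C\varepsilon_N^2+C\varepsilon_N\varpi(r)$. Now $\varepsilon_N\le r_N$, and $\varpi(\lambda r_N)\le\lambda\varpi(r_N)$ for $\lambda\ge1$. It follows that $r\le Cr_N$, which is the bound on the trajectories. The same computation applied to two solutions of \eqref{MFG}, with $\Gamma=0$, gives uniqueness.

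By \eqref{back} and Gronwall's lemma, $|w(t_0,\bx)-U(t_0,m_0)|\le C\varpi(r_N)$ whenever $|m^N_{\bx}-m_0|\le2N^{-1/2}$. Using this for $\bx$ and $\bx^{i,y}$ with the same $m_0$ shows that $J^i\le C\varpi(r_N)$. We conclude by \eqref{k1}.
\end{proof}

\section{Failure of convergence below the Osgood threshold}\label{fail}

\begin{thm}\label{counter}
Let $\omega$ be an admissible modulus with $\int_0^1dr/\omega(r)<\infty$. There is a game with $d=6$, $[\kappa,M]=[\frac12,\frac32]$, $G=0$, and $L$ smooth and uniformly convex in $\alpha$, with the following properties.
\begin{itemize}
\item[(i)] \textbf{(H1)} and \textbf{(Reg$_\omega$)} hold, and \eqref{MFG} has exactly one solution for every $(t_0,m_0)$.
\item[(ii)] If $m_0$ is uniform, the solution from $(0,m_0)$ is $\bar u=0$, $\bar m=m_0$. However, for i.i.d.\ uniform initial states $\bZ$,
\[
\liminf_N\E\,\frac1N\sum_{i}|v^{N,i}(0,\bZ)-U(0,Z_i,m^N_{\bZ})|>0,\qquad\liminf_N\E\sup_{t\le T}|\mu_t-m_0|>0 .
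\]
\end{itemize}
\end{thm}

In particular, no limit point of the exact equilibria is a mixture of solutions of \eqref{MFG}.

The idea is as follows. Time is divided into levels that accumulate at $T$. At level $k$, a scalar observable $X$ of the population is first steered to $0$ and then left to the noise. Next an amplifier turns the sign of the noise into a displacement $\pm\ell_k$. The amplifier is the shock-forming mechanism behind examples such as that of \cite{CDFP}, tuned to be exactly critical. It acts only if the players regard \emph{both} signs as likely at level $k+1$. This never happens along a deterministic solution. With $N$ players, it happens at a level of order $\log N$ because of the noise alone, and it then spreads backwards to all earlier levels.

\subsection{Construction of the game}
The construction depends on a small $\eta>0$ and a large integer $k_0\ge3$, which will be chosen in this order. In this section $C$ denotes absolute constants, unless we write $C_\eta$. For $k\ge k_0$ let
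\[
\ell_k=16^{-k},\qquad\tau_k=\frac1{\Lambda(\ell_k)}+\frac1{k^2},\qquad a_k=\eta\tau_k,\qquad\epsilon_k=\frac{\ell_k}{a_k}.
\]
The hypothesis on $\omega$ gives $\sum\tau_k<\infty$. Admissibility gives $\tau_{k+1}/\tau_k\in[\frac12,1]$, and hence
\begin{equation}\label{eps}
\tfrac1{16}\le\epsilon_{k+1}/\epsilon_k\le\tfrac18,\qquad\sum_{i\ge k}\epsilon_i\le\tfrac87\epsilon_k .
\end{equation}
Level $k$ is the interval $[t_k,t_{k+1})$, with $t_{k_0}=0$. It consists of four consecutive windows:
\begin{itemize}
\item a steering window $S_k$, of length $\tau_k$;
\item an idle window $I_k$, of length $\tau_k$;
\item an amplification window $A_k$, of length $a_k$;
\item a payment window $P_k$, of length $a_k$.
\end{itemize}
Put $T=\lim t_k$. For $k_0$ large, $T\le1$ and $\epsilon_{k_0}\le1$.

\emph{The costs.} Let $\one=(1,\dots,1)$ and $\sg=(1,1,1,-1,-1,-1)$. Let $e^{j,\pm}$, $j\in\{0,1\}$, be an orthonormal basis of $\{\one,\sg\}^\perp$. Write $[x]_\ell$ for the projection of $x\in\R$ on $[-\ell,\ell]$, and set
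\[
\psi_k(x)=\Big(\frac1{a_k}-\frac1{\tau_{k+1}}\Big)[x]_{\ell_k}.
\]
The slope here lies between $(1-2\eta)/a_k$ and $1/a_k$, so $|\psi_k|\le\epsilon_k$. Let $\psi_k^\pm\ge0$ be the positive and negative parts of $\psi_k$. Define $f^{j,\pm}(t,x)=\psi_k^\pm(x)/a_k$ if $t\in P_k$ and $k\equiv j\pmod2$, and $f^{j,\pm}(t,x)=0$ otherwise. We take $G=0$ and
\[
F(t,m)=e^{6t}\sum_{j,\pm}f^{j,\pm}(t,e^{6t}\sg\cdot m)\,e^{j,\pm}.
\]
For $t$ in level $k$ and $r=|m-m'|$,
\begin{equation}\label{Fmod}
|F(t,m)-F(t,m')|\le Ca_k^{-2}\min(r,\ell_k)\le C_\eta\Lambda(\ell_k)^2\min(r,\ell_k)\le C_\eta\Lambda(r)\omega(r).
\end{equation}
Since also $a_k\ge\eta k^{-2}$, $F$ is bounded and $\gamma_N\le C_\eta(\log N)^4/N$.

\emph{The Lagrangian.} For $p=(p^{j,\pm})\in\R^4$ put $z(p)=\sum_j(p^{j,+}-p^{j,-})$. Fix a smooth $\chi:\R\to[0,1]$ that vanishes on $(-\infty,\frac1{32}]$ and equals $1$ on $[\frac1{16},\infty)$. Define
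\[
\Phi(t,p)=\begin{cases}
-z(p)&t\in S_k,\\
\chi(p^{j,+}/\epsilon_{k+1})\,\chi(p^{j,-}/\epsilon_{k+1})\,z(p)&t\in A_k,\text{ where }j\equiv k+1\ (\mathrm{mod}\ 2),\\
0&t\in I_k\cup P_k .
\end{cases}
\]
We call the product of the two factors $\chi$ the \emph{gate}.

Write $v\in\one^\perp$ as $v=\pi\sg+\sum p^{j,\pm}e^{j,\pm}$. Fix $\zeta\in C_c^\infty(\one^\perp)$ equal to $1$ on $\{|v|\le3\}$. For $t$ in level $k$ set
\[
\Theta(t,v)=\pi\,\Phi(t,p)\,\zeta(v/\epsilon_k),\qquad\fh(t,v)=K_0|v|^2-\Theta(t,e^{-6t}v).
\]
By scaling and \eqref{eps}, the Hessian of $\Theta$ is bounded by an absolute constant. We can thus fix an absolute $K_0$ such that $\mathrm{Id}\le D^2\fh\le4K_0\,\mathrm{Id}$. Note that $\fh$ and $\nabla\fh$ vanish at $v=0$.

Given rates $(\alpha_y)_{y\ne x}$, put $\alpha_x=6-\sum_{y\ne x}\alpha_y$, so that $\one-\alpha\in\one^\perp$. Define
\[
L(t,x,\alpha)=\fh^*(t,\one-\alpha),
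\]
where $\fh^*$ is the Legendre transform on $\one^\perp$. This $L$ is smooth and uniformly convex in $\alpha$, so \textbf{(H1)} holds, with an absolute Lipschitz constant for $\alpha^*$. Moreover $H(t,x,0)=0$, and $B(t)\le C\epsilon_k$ for $t\ge t_k$.

Let $u^\perp$ be the projection of $u\in\R^6$ on $\one^\perp$. Then
\[
-\sum_{y\neq x}\alpha_y(u_y-u_x)=6u^\perp_x+(\one-\alpha)\cdot u^\perp .
\]
If $|u|$ is small, the constraint on the rates is inactive and the maximizer is $\one-\nabla\fh(t,u^\perp)$, whatever $x$ is. Consequently
\begin{equation}\label{Hb}
\sH(t,u)=6u^\perp+\fh(t,u^\perp)\one,\qquad b(t,m,u)=\one-\nabla\fh(t,u^\perp)-6m .
\end{equation}
For $k_0$ large, the a priori bound $CB(0)$ ensures that \eqref{Hb} applies to $w$ and to all solutions of \eqref{MFG}.

\emph{Reduction.} Put $X_t=e^{6t}\sg\cdot\mu_t$. Projecting \eqref{back} on $\one^\perp$ and using \eqref{Hb}, we find $e^{-6t}u_t^\perp=\sum p_t^{j,\pm}e^{j,\pm}$, where
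\begin{equation}\label{p}
p_t^{j,\pm}=\E_t\int_t^Tf^{j,\pm}(s,X_s)\,ds .
\end{equation}
Thus $\sg\cdot u_t=0$. Write $z_t=z(p_t)$. By \eqref{eps}, for $t\ge t_k$ both $|p_t|$ and $|z_t|$ are at most $\frac87\epsilon_k$. In particular the cutoff $\zeta$ plays no role. Since $\sg\cdot\nabla=\partial_\pi$, \eqref{forw} and \eqref{Hb} give
\begin{equation}\label{X}
dX_t=\Phi(t,p_t)\,dt+dW_t,\qquad dW_t:=e^{6t}\sg\cdot(\xi_t\,dt+d\cM_t).
\end{equation}
Every solution of \eqref{MFG} satisfies the same relations, with no expectation and with $W=0$. We write
\[
\Pi_k^\pm=\frac1{a_k}\int_{P_k}\psi_k^\pm(X_s)\,ds,\qquad\Pi_k=\Pi_k^+-\Pi_k^- .
\]

\subsection{Estimates on the Mean Field Game system}

\begin{proof}[Proof of Theorem \ref{counter}(i)]
Along any solution of \eqref{MFG}, $X$ is constant on each payment window. So for $t\in A_k$ one of $\Pi^+_{k+1}$, $\Pi^-_{k+1}$ vanishes. For that sign, and for $j\equiv k+1$,
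\[
p_t^{j,\pm}\le\epsilon_{k+3}+\epsilon_{k+5}+\dots\le\epsilon_{k+1}/63 .
\]
The gate is therefore zero. With $S=\bigcup S_k$, the pair $(X,z)$ solves
\[
\dot X=-\one_S(t)\,z,\qquad\dot z=-\varphi(t,X),\qquad z_T=0,
\]
where $\varphi=\psi_k/a_k$ on $P_k$ and $\varphi=0$ elsewhere. Note that $\varphi$ is nondecreasing in $X$.

Denote by a hat the difference between two solutions started at the same time $t_0$, which lies in some level $k$. Then
\[
\frac d{dt}(\hat X\hat z)=-\one_S\hat z^2-\hat X\hat\varphi\le0,\qquad\hat X_T\hat z_T=0 .
\]
If $\hat X$ vanishes at some time, then $\hat X\hat z$ vanishes from then on. Hence so does $\one_S\hat z$, almost everywhere, and so does $\hat X$. Thus $X$ is determined by its initial value. In turn $X$ determines $p$, then $\bar u$, then $\bar m$. This proves uniqueness.

Now let $\hat X_{t_0}=r>0$. By the above $\hat X\ge0$. Hence $\hat\varphi\ge0$, $\hat z\ge0$ and $\hat X\le r$. As $\hat z$ is constant on $S_{k+1}$, we get $\tau_{k+1}\hat z_{t_{k+1}}\le r$. So
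\[
\hat z_{t_0}\le r/a_k+r/\tau_{k+1}\le2r/a_k,
\]
and also $\hat z_{t_0}\le3\epsilon_k=3\ell_k/a_k$. Since $\sum_{j,\pm}|\hat f^{j,\pm}|=\hat\varphi$, for all $t\ge t_0$ we have
\[
|\hat p_t|\le\hat z_{t_0}\le C_\eta\Lambda(\ell_k)\min(r,\ell_k)\le C_\eta\omega(r).
\]
The mean of the components of $\bar u_{t_0}$ is $-\int_{t_0}^T\fh(t,\bar u_t^\perp)dt$, so its difference obeys the same bound. Together with \eqref{Fmod} this gives \textbf{(Reg$_\omega$)}.
\end{proof}

\subsection{Estimates on the N-player game}
Fix $\theta=1/100$ and put $\sigma_k=\sqrt{\tau_k/N}$, the size of the noise in level $k$. Let $k_*=k_*(N)$ be the first $k\ge k_0$ with $6\ell_k\le\theta\sigma_k$. For large $N$ we have $k_0<k_*\le C\log N$, and
\begin{equation}\label{scale}
\ell_k\ge\theta\sigma_k/96\qquad(k_0\le k\le k_*).
\end{equation}

\begin{lem}\label{noise}
Given $\eta$, the following holds for $k_0$ large, then $N$ large, and $k_0\le k\le k_*$. Start $\bY$ from any configuration at a time $t$ of level $k$.
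\begin{itemize}
\item[(a)] For $t\le t'\le t_{k+1}$, \ $\E\sup_{t\le s\le t'}|W_s-W_t|\le C\sqrt{(t'-t)/N}$.
\item[(b)] If $I_k=[t,t')$, then $\PP(|y+W_{t'}-W_t|<\theta\sigma_k)\le\theta$ for every $y\in\R$.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) follows from \eqref{k3}, since $\gamma_N\le N^{-1/2}$ for large $N$.

For (b), divide by $\sigma_k$ and rescale $I_k$ to $[0,1]$. By \eqref{k3}, the contribution of $\xi$ has $L^1$ norm at most $C(\sqrt N\gamma_N+\epsilon_k)$. The martingale part has jumps at most $C(N\tau_k)^{-1/2}\le Ck_*/\sqrt N$. Since $|v^{N,i}|\le C\epsilon_k$, all the rates are $1+O(\epsilon_k)$. So each player changes the sign $\sg_{Y_i}$ at rate $3+O(\epsilon_k)$, and each change moves $\sg\cdot\mu$ by $\pm2/N$. The predictable bracket at rescaled time $s$ is therefore
\[
12e^{12t_k}s\,(1+O(\epsilon_k+\tau_k)).
\]
We use the martingale central limit theorem \cite[Theorem 7.1.4]{EK}: martingales whose jumps tend to zero uniformly, and whose predictable brackets converge to $\lambda s$, converge in law to a Brownian motion of variance $\lambda$. Arguing along sequences, the law of $(W_{t'}-W_t)/\sigma_k$ is as close as we wish, in Kolmogorov distance, to a centered Gaussian of variance at least $12$, once $k_0$ and then $N$ are large. This is uniform in $k$ and in the configuration. Such a Gaussian gives mass less than $\theta/2$ to any interval of length $2\theta$.
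\end{proof}

Put $R_k=\tau_k\epsilon_k/10=\ell_k/(10\eta)$.

\begin{prop}\label{cascade}
There is an absolute constant $C_1$ such that the following holds for $\eta$ small, then $k_0$ large, then $N$ large. If $k_0\le k\le k_*$ and $\bY$ is started at time $t_k$ from any configuration with $|X_{t_k}|\le R_k$, then
\begin{equation}\label{Q}
|\tau_kz_{t_k}-X_{t_k}|\le C_1\sigma_k,\qquad\E\,\Pi_k^+\ge\epsilon_k/8,\qquad\E\,\Pi_k^-\ge\epsilon_k/8 .
\end{equation}
\end{prop}

\begin{proof}
We argue by downward induction. Assume that $k=k_*$, or that the claim holds for $k+1$. We drop the index $k$ from $\ell,\tau,a,\epsilon,\sigma,\psi,\Pi$, and use a prime for level $k+1$. The constant $C_1$ will be fixed in Step 3, and no constant $C$ depends on it. We take $\eta$ so small that $R'\ge9\ell$.

From $t_k$ up to the start of $P_k$, $z$ is the martingale
\[
z_t=\E_t[\Pi+z_{t_{k+1}}],\qquad\text{with }|z_{t_{k+1}}|\le\epsilon/7 .
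\]
We go through the windows backwards, using the Markov property.

\smallskip
\emph{Step 1. Amplification.} Start at the beginning of $A_k$ from any configuration with $X=y$, where $|y|\ge\theta\sigma$. We claim that
\begin{equation}\label{amp}
\sgn(y)\,\E\,\Pi\ge0.95\,\epsilon .
\end{equation}
The two signs are treated alike, so let $y>0$. Let $X_*,z_*$ be the values at the end of $A_k$. Let $n$ be the maximal distance of $W$ from its initial value over $A_k\cup P_k$. By Lemma \ref{noise}(a), $\E n\le C\sqrt\eta\,\sigma$. The drift moves $X$ by at most $2\ell$ on $A_k$, and not at all on $P_k$. Hence $|\Pi-\psi(X_*)|\le2n/a$, and by \eqref{scale} this has expectation at most $C\sqrt\eta\,\epsilon$. Also $\psi\ge0.99(1-2\eta)\epsilon$ on $[0.99\ell,\infty)$. So \eqref{amp} follows, for small $\eta$, once we prove
\begin{equation}\label{bad}
\PP(X_*\le0.99\,\ell)\le C(\sqrt\eta+\eta C_1).
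\end{equation}

If $y\ge6\ell$, the event in \eqref{bad} forces $n\ge y/2\ge\theta\sigma/2$, and Markov's inequality gives the bound. This is the only case when $k=k_*$.

Suppose then that $y<6\ell$, so that the induction hypothesis is available. The event $\Omega'=\{|X_{t_{k+1}}|>R'\}$ is contained in $\{n>\ell\}$. Hence
\begin{equation}\label{exit}
\ell\,\PP(\Omega')\le C\sqrt\eta\,\sigma .
\end{equation}
For $t\in A_k$ and $j\equiv k+1$, \eqref{p} and the induction hypothesis give
\[
p_t^{j,\pm}\ge\E_t\Pi_{k+1}^\pm\ge\tfrac18\epsilon'\,(1-\PP_t(\Omega')).
\]
So the gate equals $1$ at time $t$ unless $\PP_t(\Omega')>\frac12$, which has probability at most $2\PP(\Omega')$. By \eqref{X} and \eqref{exit},
\begin{equation}\label{n1}
X_*=y+\int_{A_k}z_t\,dt+n_1,\qquad\E|n_1|\le C\sqrt\eta\,\sigma .
\end{equation}

Next define
\[
\Psi(x)=\psi(x)+[x]_{R'}/\tau' .
\]
This function satisfies $|\Psi|\le2\epsilon$ and has slope in $[0,1/a]$. By our choice of $\psi$, it equals $x/a$ on $[-\ell,\ell]$. The induction hypothesis gives
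\[
|z_{t_{k+1}}-[X_{t_{k+1}}]_{R'}/\tau'|\le C_1\sigma'/\tau'+C\epsilon\one_{\Omega'} .
\]
We have $|X_{t_{k+1}}-X_*|\le2n$, $\sigma'\le\sigma$ and $a/\tau'\le2\eta$. With \eqref{exit} this yields
\begin{equation}\label{n2}
z_*=\Psi(X_*)+n_2/a,\qquad\E|n_2|\le C(\sqrt\eta+\eta C_1)\sigma .
\end{equation}

The function $h(x)=x-a\Psi(x)$ is continuous, nondecreasing and unbounded, and it vanishes on $[-\ell,\ell]$. Choose $\bar x>\ell$ with $h(\bar x)=y$, and put $\bar z=\Psi(\bar x)\in[\epsilon,2\epsilon]$. Let $V=\int_{A_k}(z_t-z_*)dt$, so that $|V|\le Ca\epsilon$. By \eqref{n1} and \eqref{n2},
\[
h(X_*)-y=V+n_1+n_2 .
\]
Since $z$ is a martingale,
\[
\E[(z_*-\bar z)V]=-\int_{A_k}\E(z_*-z_t)^2dt\le0 .
\]
Therefore
\begin{align*}
\E\big[(\Psi(X_*)-\bar z)(h(X_*)-y)\big]
&\le-\E[n_2V]/a+\E\big[(\Psi(X_*)-\bar z)(n_1+n_2)\big]\\
&\le C\epsilon(\sqrt\eta+\eta C_1)\sigma .
\end{align*}
The product on the left is nonnegative, because $\Psi$ and $h$ are both nondecreasing. On $\{X_*\le0.99\ell\}$ it is at least $0.01\,\epsilon y\ge0.01\,\epsilon\theta\sigma$. This proves \eqref{bad}.

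\smallskip
\emph{Step 2. The idle window.} Start at the beginning of $I_k$ from any configuration, with $X=y$. On $I_k$, $X$ moves only through $W$. By Lemma \ref{noise}(b), $|X|\ge\theta\sigma$ at the end of $I_k$ with probability at least $0.99$. Hence \eqref{amp} gives
\begin{equation}\label{size}
\E[\Pi^++\Pi^-]\ge\E|\Pi|\ge0.9\,\epsilon .
\end{equation}
By Lemma \ref{noise}(a) there is an absolute $C_2$ with the following property: if $|y|\ge C_2\sigma$, then $\sgn(y)X\ge\theta\sigma$ at the end of $I_k$ with probability at least $0.99$. In that case $\sgn(y)\E\Pi\ge0.9\,\epsilon$. Since $|z_{t_{k+1}}|\le\epsilon/7$, the value of $z$ at the beginning of $I_k$ satisfies
\begin{equation}\label{sign}
\sgn(y)\,z\ge0.7\,\epsilon\qquad\text{if }|y|\ge C_2\sigma .
\end{equation}

\smallskip
\emph{Step 3. Steering.} Start at $t_k$ with $|X_{t_k}|\le R_k$. Put $\tilde z=X_{t_k}/\tau$, so that $|\tilde z|\le\epsilon/10$. Let $X_\circ,z_\circ$ be the values at the end of $S_k$. Then
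\begin{equation}\label{steer}
X_\circ=-\int_{S_k}(z_t-\tilde z)\,dt+n_3,\qquad\E|n_3|\le C\sigma .
\end{equation}
The martingale property gives
\[
\E[(z_\circ-\tilde z)X_\circ]=-\int_{S_k}\E(z_t-\tilde z)^2dt+\E[(z_\circ-\tilde z)n_3]\le C\epsilon\sigma .
\]
On the other hand, \eqref{sign} implies $(z_\circ-\tilde z)X_\circ\ge0.6\,\epsilon|X_\circ|-C\epsilon\sigma$. Hence $\E|X_\circ|\le C\sigma$. Taking expectations in \eqref{steer}, we obtain
\[
|\tau z_{t_k}-X_{t_k}|=|\E n_3-\E X_\circ|\le C\sigma .
\]
The last constant is absolute, and we take it as $C_1$.

Finally, if $\eta\le\theta/(960\,C_1)$, then \eqref{scale} gives $C_1\sigma\le R_k$. So $|z_{t_k}|\le\epsilon/5$, and
\[
|\E\Pi^+-\E\Pi^-|\le\epsilon/5+\epsilon/7 .
\]
Together with \eqref{size}, this gives $\E\Pi^\pm\ge\epsilon/8$.
\end{proof}

\subsection{Proof of Theorem \ref{counter}(ii)}
Fix $\eta$ and $k_0$ as in Proposition \ref{cascade}. For uniform $m_0$, the pair $(0,m_0)$ solves \eqref{MFG} by \eqref{Hb}. Thus $U(0,m^N_{\bZ})\to0$ in probability. With probability tending to $1$, we have $|X_0|\le R_{k_0}$ and every entry of $m^N_{\bZ}$ is at least $1/7$. On this event, \eqref{p} and \eqref{Q} give $|w(0,\bZ)|\ge\epsilon_{k_0}/8$, and so
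\[
\frac1N\sum_i|w_{Z_i}(0,\bZ)|\ge\epsilon_{k_0}/56 .
\]
By \eqref{k1} and \eqref{k2}, $\frac1N\sum_i|v^{N,i}(0,\bZ)-w_{Z_i}(0,\bZ)|\to0$ uniformly in $\bZ$. This proves the first inequality.

For the second, note that $\Pi^+_{k_0}\le\sup_t|X_t|/a_{k_0}$ and $|X_t|\le C|\mu_t-m_0|$. Hence \eqref{Q} gives $\liminf_N\E\sup_t|\mu_t-m_0|\ge\ell_{k_0}/C$. \qed

\begin{rem}\label{onelevel}
If uniqueness is required only for games started at time $0$, Lipschitz costs suffice. Keep only level $k_0$, replace the gate by $1$, and take $\psi(x)=[x]_\ell/a$. A solution of \eqref{MFG} from time $0$ is determined by the final value $x$ of $X$, which solves $x+(\tau-a)\psi(x)=X_0$. So it is unique for every $m_0$, and it is Lipschitz in $m_0$. Steps 1--3 apply with $z_{t_{k+1}}=0$, $\Psi=\psi$ and $\Omega'=\emptyset$. Therefore conclusion (ii) still holds.
\end{rem}

\section{Conclusions}\label{concl}
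We have proved the following.
\begin{enumerate}
\item Under \textbf{(H1)} and \textbf{(Reg$_\omega$)} with an Osgood modulus, the value functions converge uniformly and chaos propagates. In the Lipschitz case the rate is $N^{-1/2}$, and for the value functions it is optimal (Theorem \ref{main}).
\item For every other admissible modulus convergence can fail, even if \eqref{MFG} is uniquely solvable from all initial conditions (Theorem \ref{counter}).
\item For monotone costs, continuity alone gives uniform convergence with an explicit rate (Theorem \ref{mono}).
\end{enumerate}
The positive results cover the time independent costs of \cite{CP}. The game of Theorem \ref{counter} has time dependent costs, and its running cost is not Lipschitz in $m$. We have not settled whether unique solvability from all initial conditions implies convergence when the costs are time independent, or when they are smooth. We also do not claim that the rates of Theorem \ref{mono} are optimal below Lipschitz regularity.

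\end{document}
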